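\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\title[Non-vanishing Along Short Averages via Farey Arcs]{Non-vanishing of Dirichlet $L$-functions Along Short Averages via Farey Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basak proved that almost half of the central values $L(\frac12,\chi)$ are non-zero when $\chi$ runs over primitive characters whose moduli lie within $Q^{1-\eta_1}$ of $Q$ and in a reduced residue class modulo $D\le Q^{\eta_2}$, provided that $\eta_1$ and $\eta_2$ are small. We give a short elementary proof. It yields the proportion $(1-\eta)/(2-\eta)$ whenever $\eta=\eta_1+\eta_2<1$, which improves both the range and the constant. The argument rests on Selberg's sieve weights, the Farey dissection and Parseval's identity. It uses no Kloosterman sums, functional equation, large sieve inequality or prime number theorem.
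\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
One expects that $L(\frac12,\chi)\ne0$ for every primitive Dirichlet character $\chi$. For the characters of a single large modulus, Balasubramanian and Murty \cite{BM} obtained the first positive proportion of non-vanishing, and Iwaniec and Sarnak \cite{IS} reached $\frac13$. Later improvements include the proportion $\frac5{13}$ of Khan, Mili\'cevi\'c and Ngo \cite{KMN} for prime moduli, and the recent proportion $\frac38$ of Durkan and Pearce-Crump \cite{DP} for general moduli.

Iwaniec and Sarnak also stated that an average over moduli of size $Q$ leads to the proportion $\frac12$. Two routes to this are known. The first lengthens their mollifier to $Q^{1-\varepsilon}$. The second moment needed for this was evaluated by Conrey, Iwaniec and Soundararajan \cite{CIS} with the asymptotic large sieve. The second route, taken by Pratt \cite{P} (see also \cite{CM}), uses the two-piece mollifier of Michel and VanderKam \cite{MV}. Its cross term is estimated by the spectral bounds of Deshouillers and Iwaniec \cite{DI} for sums of Kloosterman sums.

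Basak \cite{B} showed that a proportion close to $\frac12$ survives when the moduli are confined to a short interval and an arithmetic progression. His proof follows the second route and requires a variant of Drappeau's extension \cite{D} of the Deshouillers--Iwaniec bounds. Our purpose is to prove his theorem by elementary means.

\subsection{Main Results}
For $T\ge1$, let $\mathcal H_T$ be the function of period $1$ that equals $T\max(0,1-T|t|)$ on $[-\frac12,\frac12]$. A star on a sum over characters restricts it to the primitive ones.

\begin{thm}\label{main}
Fix $\eta_1,\eta_2\ge0$ with $\eta_1+\eta_2<1$, and put
\[
c(\eta_1,\eta_2)=\frac{1-\eta_1-\eta_2}{2-\eta_1-\eta_2}.
\]
Fix also $\varepsilon>0$ and a smooth function $\Psi\ge0$ with support in $[\frac12,\frac32]$ and $\Psi(1)>0$. If $Q$ is sufficiently large, then for all coprime integers $1\le a\le D\le Q^{\eta_2}$,
\begin{multline}\label{mainineq}
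\sum_{q\equiv a\bmod D}\Psi\Big(\frac qQ\Big)\mathcal H_{Q^{\eta_1}}\Big(\frac qQ\Big)\frac q{\varphi(q)}
\sideset{}{^*}\sum_{\substack{\chi\bmod q\\ L(\frac12,\chi)\ne0}}1\\
\ge\big(c(\eta_1,\eta_2)-\varepsilon\big)\sum_{q\equiv a\bmod D}\Psi\Big(\frac qQ\Big)\mathcal H_{Q^{\eta_1}}\Big(\frac qQ\Big)\frac q{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}1 .
\end{multline}
Here $c(\eta_1,\eta_2)>0$, and $c(\eta_1,\eta_2)\to\frac12$ as $\eta_1,\eta_2\to0$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{B}. That theorem assumes $9\eta_1+\eta_2<\frac1{16}$, and its proof gives the constant above with $160\eta_1+12\eta_2$ in place of $\eta_1+\eta_2$. Throughout that range our constant is at least as large, and it exceeds $\frac{15}{31}$. We do not treat the separate results of \cite{B} on the one-level density, or their consequence under the Generalized Riemann Hypothesis.
\end{rem}

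\subsection{Outline of the Proof}
We take one long mollifier, as in the first route above. Gauss sums bound the number of vanishing central values by $\sum|S(h/q)|^2$, where $h/q$ runs over reduced fractions and $S$ is a Fourier series independent of $q$. We do not open this square. Instead we cut the line into Farey arcs whose order is about the length of the mollifier. The main observation is that on each arc, $S$ is a constant plus one explicit spike, with an error that is small in mean square by the triangle inequality alone. To sum the constants we need only count the points $h/q$ in an arc, which is a matter of one linear congruence. The mean square of the constants comes from Parseval's identity, and the spikes give a harmonic sum.

The individual tools are classical. The Gauss sum step is the one used for the multiplicative large sieve \cite{G}. The weights and their expansion in Ramanujan sums go back to Selberg \cite{S1,S2}; see also \cite{GT}. Approximating a generating series on Farey arcs is the basic idea of the circle method. Our count of fractions follows the method of Wolke \cite{W}, developed for sparse sets of moduli by Baier \cite{Ba}; it plays the role that the switch to the complementary divisor plays in \cite{CIS}. For general trigonometric polynomials, the asymptotic behaviour of mean squares over Farey fractions has been studied by Ramar\'e \cite{R} and by Boca and Radziwi\l\l\ \cite{BR}. Our proof is short because, unlike \cite{CIS}, it seeks only an upper bound, for one particular mollifier, and without a power saving.

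\subsection{Structure of the Paper}
Section \ref{setup} states the key lemma and reduces it to a bound for $S$. Section \ref{arcs} contains the two estimates on Farey arcs, and Section \ref{squares} combines them to prove the key lemma. Theorem \ref{main} is deduced in Section \ref{final}.

\subsection{Notations}
\begin{itemize}
\item We write $\e(z)=\exp(2\pi iz)$. The letter $p$ is reserved for primes, and $p^v\,\|\,q$ means that $v\ge1$, $p^v\mid q$ and $p^{v+1}\nmid q$.
\item A star on a sum over residue classes restricts it to the reduced ones. The Gauss sum of $\chi$ is $\tau(\chi)$, and $c_u(n)=\sum^*_{b\bmod u}\e(bn/u)=\sum_{d\mid(u,n)}d\mu(u/d)$ is Ramanujan's sum.
\item In Sections \ref{setup}--\ref{squares} the large parameter is $X$, and $\LL=\log X$, $\LL_2=\log\log X$. For $n\le X$ we use the standard bounds $n/\varphi(n)\ll\LL_2$ and $\sum_{p\mid n}(\log p)/p\ll\LL_2$.
\end{itemize}

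\section{Proof of Theorem \ref{main}: Initial Setup}\label{setup}

\subsection{The Mollifier Method}
We use the method in the following familiar form: for any constant $\xi$ and any mollifier $\mathcal M$, the quantity $|1-\xi L(\frac12,\chi)\mathcal M(\chi)|^2$ equals $1$ when the central value vanishes. A single upper bound therefore suffices, and we may add imprimitive characters by positivity. This is wasteful only at the small prime factors of the modulus, which will be carried by a fixed character $\psi$.

\begin{lem}\label{key}
Fix $0<\vartheta<1$ and a primitive character $\psi$ modulo $m\ge1$. Let $\mathcal Q\subset[X/2,X]$ be an arithmetic progression consisting of $N\ge X^\vartheta$ integers coprime to $m$. Then as $X\to\infty$, uniformly in $\mathcal Q$,
\begin{equation}\label{keyineq}
\frac1{NX}\sum_{q\in\mathcal Q}\frac q{\varphi(q)}\sideset{}{^*}\sum_{\substack{\chi\bmod q\\ L(\frac12,\psi\chi)=0}}1\le\frac1{1+\vartheta}+o(1).
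\end{equation}
\end{lem}

The proof runs to the end of Section \ref{squares}. Until then, implied constants may depend on $\vartheta$ and $m$, and
\[
R=\Big\lfloor\frac{X^\vartheta}{\LL}\Big\rfloor,\qquad \kappa=\frac{\varphi(m)}m,\qquad \xi=\frac{\vartheta}{1+\vartheta}.
\]
We record two well-known sums.

\begin{lem}
For $x\ge1$ and positive integers $s\le X$,
\begin{equation}\label{sums}
\sum_{\substack{u\le x\\(u,m)=1}}\frac{\mu^2(u)}{\varphi(u)}=\kappa\log x+\OO(1),\qquad
\frac s{\varphi(s)}\sum_{\substack{k\le x\\(k,s)=1}}\frac1k=\log x+\OO(\LL_2^3).
\end{equation}
\end{lem}

\begin{proof}
Since $\sum_{k\le x/d}1/k=\log x+\OO(\log2d)$ for every $d\ge1$, we have
\[
\sum_{n\le x}\frac1n\sum_{d\mid n}g(d)=\log x\sum_{d\ge1}\frac{g(d)}d+\OO\Big(\sum_{d\ge1}\frac{|g(d)|\log 2d}d\Big).
\]
For the first sum take $g$ multiplicative, with $g(p)=-1$ for $p\mid m$, with $g(p)=\frac1{p-1}$ and $g(p^2)=-\frac p{p-1}$ for $p\nmid m$, and with $g=0$ at all other prime powers. For the second take $g(d)=\mu(d)\mathbf 1_{d\mid s}$. The error in the display is then $\ll\prod_{p\mid s}(1+\frac1p)\cdot\big(1+\sum_{p\mid s}\frac{\log p}p\big)\ll\LL_2^2$.
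\end{proof}

\subsection{The Mollifier}
Let $\mathcal U$ be the set of squarefree $u\le R/m$ coprime to $m$. Selberg's weights are
\[
\lambda_d=\frac{\mu(d)d}{G}\sum_{u\in\mathcal U,\ d\mid u}\frac1{\varphi(u)},\qquad\text{where}\quad G=\sum_{u\in\mathcal U}\frac1{\varphi(u)}.
\]
They are supported on $\mathcal U$, and $\lambda_1=1$. We put
\begin{equation}\label{alpha}
\alpha(n)=\sum_{d\mid n}\lambda_d=\frac1G\sum_{u\in\mathcal U}\frac{\mu(u)}{\varphi(u)}c_u(n).
\end{equation}
By \eqref{sums} and partial summation,
\begin{equation}\label{Gsums}
\frac\kappa G\sim\frac1{\log R}\sim\frac1{\vartheta\LL},\qquad
\frac\kappa{G^2}\sum_{u\in\mathcal U}\frac{\log u}{\varphi(u)}=\frac12+o(1).
\end{equation}

Let $\mathcal F$ be the set of all rationals $\rho=b/r$, always written in lowest terms, with $1\le r\le R$. Multiply \eqref{alpha} by $\psi(n)=\tau(\overline\psi)^{-1}\sum^*_{j\bmod m}\overline\psi(j)\e(jn/m)$. By the Chinese remainder theorem,
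\begin{equation}\label{gamma}
\alpha(n)\psi(n)=\sum_{\rho\in\mathcal F/\mathbb Z}\gamma_\rho\,\e(-n\rho),
\end{equation}
where $|\gamma_\rho|=(\sqrt m\,G\varphi(u))^{-1}$ if $r=mu$ with $u\in\mathcal U$, and $\gamma_\rho=0$ otherwise. Thus $|\gamma_\rho|$ depends only on $r$. There are $\varphi(m)\varphi(u)$ fractions modulo $1$ with denominator $mu$, so \eqref{Gsums} gives
\begin{equation}\label{gammasums}
\gamma_\rho\ll\frac{\LL_2}{r\LL},\qquad
\sum_{\rho\in\mathcal F/\mathbb Z}|\gamma_\rho|^2=\frac\kappa G,\qquad
\sum_{\rho\in\mathcal F/\mathbb Z}|\gamma_\rho|^2\log r=\frac12+o(1).
\end{equation}

\subsection{Passage to Additive Characters}
Let $0<y\le R^{-2}$, and define
\[
S(x)=\sum_{n\ge1}\beta_n\e(nx),\qquad
\beta_n=\frac{\mathbf 1_{n=1}-\xi\alpha(n)\psi(n)}{\sqrt n}\exp(-2\pi ny).
\]
The parameter $y$ serves only to ensure convergence. No implied constant will depend on it, so we may take it as small as we please in terms of $X$.

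Let $\chi$ be primitive modulo $q\in\mathcal Q$. Then $\psi\chi$ is non-principal, so its Dirichlet series converges at $\frac12$. By \eqref{alpha} and Abel's theorem,
\[
\lim_{y\to0}\sum_{n\ge1}\beta_n\chi(n)=1-\xi L(\tfrac12,\psi\chi)\sum_{d\in\mathcal U}\frac{\lambda_d\,\psi\chi(d)}{\sqrt d}.
\]
Hence for small $y$ we have $|\sum_n\beta_n\chi(n)|\ge1-1/X$ for each of the finitely many characters counted in \eqref{keyineq}. On the other hand, $\tau(\overline\chi)\chi(n)=\sum^*_{h\bmod q}\overline\chi(h)\e(hn/q)$ for all $n$, and $|\tau(\overline\chi)|^2=q$. Including the imprimitive characters and using orthogonality, we get
\[
\frac q{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{n}\beta_n\chi(n)\Big|^2
\le\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\ \sideset{}{^*}\sum_{h\bmod q}\overline\chi(h)S\Big(\frac hq\Big)\Big|^2
=\sideset{}{^*}\sum_{h\bmod q}\Big|S\Big(\frac hq\Big)\Big|^2 .
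\]

Let $\nu$ be the measure on $\mathbb R$ with mass $1/(NX)$ at every reduced fraction $h/q$ with $q\in\mathcal Q$. For a function $F$ of period $1$, write
\[
\|F\|^2=\int_{\mathbb R/\mathbb Z}|F(x)|^2\dd x,\qquad \|F\|_\nu^2=\int_{\mathbb R/\mathbb Z}|F|^2\dd\nu .
\]
We have reduced Lemma \ref{key} to the inequality
\begin{equation}\label{goal}
\|S\|_\nu^2\le\frac1{1+\vartheta}+o(1).
\end{equation}

\section{Estimates on Farey Arcs}\label{arcs}

The mediants of consecutive elements of $\mathcal F$ divide $\mathbb R$ into half-open intervals $I_\rho$, one around each $\rho=b/r\in\mathcal F$. The point $\rho$ cuts $I_\rho$ into two parts, each of length between $1/(2rR)$ and $1/(rR)$; see \cite[\S3.8]{HW}. For $\operatorname{Im}z>0$ let $f(z)=(-2iz)^{-1/2}$, with the principal branch. We define three functions of period $1$ by setting, for $x\in I_\rho$,
\[
B(x)=-\xi\gamma_\rho f(x-\rho+iy),\qquad A(x)=S(\rho)-B(\rho),\qquad E(x)=\frac{\LL_2}{\LL}\sqrt{\frac Rr}.
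\]
So $A$ and $E$ are constant on each arc, and $B$ is the spike. By \eqref{gammasums}, for $x\in I_\rho$,
\begin{equation}\label{Bsize}
|B(x)|^2=\frac{\xi^2|\gamma_\rho|^2}{2|x-\rho+iy|}\ll\frac{E(x)^2}{rR\,|x-\rho|}.
\end{equation}
The function $E$ is small in mean square, because
\begin{equation}\label{Esize}
\|E\|^2\le\frac{\LL_2^2}{\LL^2}\sum_{r\le R}\varphi(r)\cdot\frac2{rR}\cdot\frac Rr\ll\frac{\LL_2^2}{\LL}.
\end{equation}

\begin{lem}\label{shape}
For all real $x$ we have $S(x)=A(x)+B(x)+\OO(E(x))$.
\end{lem}

\begin{proof}
Poisson summation for the function $t^{1/2}\e(tz)\mathbf 1_{t>0}$ gives Lipschitz's formula
\[
2\pi i\sum_{n\ge1}\sqrt n\,\e(nz)=2\pi i\,\Gamma(\tfrac32)\sum_{k\in\mathbb Z}\big(-2\pi i(z-k)\big)^{-3/2}=\sum_{k\in\mathbb Z}f'(z-k)\qquad(\operatorname{Im}z>0).
\]
Together with \eqref{gamma}, it shows that
\[
S'(x)=2\pi i\,\e(x+iy)-\xi\sum_{\rho'\in\mathcal F}\gamma_{\rho'}f'(x-\rho'+iy).
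\]
Let $x$ lie in the interior $(x_-,x_+)$ of $I_\rho$. The term $\rho'=\rho$ contributes $B'(x)$. For any other $\rho'=b'/r'$, the part of $I_{\rho'}$ between $\rho'$ and $x$ has length at least $1/(2r'R)$, and its points are no farther from $x$ than $\rho'$ is. Therefore
\[
|\gamma_{\rho'}f'(x-\rho'+iy)|\ll\frac{\LL_2}{\LL}\cdot\frac1{r'|x-\rho'|^{3/2}}\ll\frac{R\LL_2}{\LL}\int_{I_{\rho'}}\frac{\dd t}{|x-t|^{3/2}}.
\]
These arcs are disjoint and lie outside $I_\rho$. Summing over them, we find that
\[
S'(x)-B'(x)\ll1+\frac{R\LL_2}{\LL}\Big(\frac1{\sqrt{x-x_-}}+\frac1{\sqrt{x_+-x}}\Big).
\]
The integral of the right side over $I_\rho$ is $\ll|I_\rho|+R\LL_2\LL^{-1}|I_\rho|^{1/2}\ll E(\rho)$, and the lemma follows.
\end{proof}

The next lemma is the only place where the average over $q$ is exploited. Put $\delta=\LL^{-1/2}$.

\begin{lem}\label{count}
If an interval $J$ contains $b/r\in\mathcal F$ and has length $|J|\ge\delta/(rR)$, then $\nu(J)\le(1+\delta)^2|J|$.
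\end{lem}

\begin{proof}
Let $\Delta$ be the common difference of $\mathcal Q$, and let $g=(r,\Delta)$. As $(N-1)\Delta\le X/2$, we have $g\le\Delta\le X/N$. To each $h/q\in J$ with $q\in\mathcal Q$ attach the integer
\[
k=hr-bq=qr\Big(\frac hq-\frac br\Big).
\]
Since $q\le X$ and $b/r\in J$, it lies in the interval $Xr(J-b/r)$. Its class modulo $g$ is the same for all $q\in\mathcal Q$. So $k$ takes at most $Xr|J|/g+1$ values. Given $k$, the congruence $bq\equiv-k\bmod r$ fixes $q$ modulo $r$, which leaves at most $Ng/r+1$ elements of $\mathcal Q$. Finally $k$ and $q$ determine $h$. Hence
\[
\nu(J)\le\Big(|J|+\frac g{rX}\Big)\Big(1+\frac r{gN}\Big)\le\Big(|J|+\frac1{rN}\Big)\Big(1+\frac RN\Big).
\]
The claim follows because $R/N\le\delta^2$.
\end{proof}

\section{Proof of Lemma \ref{key}: Two Mean Squares}\label{squares}

\subsection{The Continuous Mean Square}
We first show that
\begin{equation}\label{Anorm}
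\|A\|^2=1-2\xi+2\xi^2+o(1).
\end{equation}
Lemma \ref{shape} gives $|S|^2-|B|^2=|A|^2+\OO\big((|A|+E)(|B|+E)\big)$, and \eqref{Bsize} gives $\int_{I_\rho}|B|\ll\int_{I_\rho}E$. Since $A$ and $E$ are constant on each arc, it follows by Cauchy--Schwarz and \eqref{Esize} that
\begin{equation}\label{pyth}
\|S\|^2-\|B\|^2=\|A\|^2+\OO\big(\|A\|\|E\|+\|E\|^2\big)=(1+o(1))\|A\|^2+o(1).
\end{equation}
Both terms on the left can be computed. Integrating the identity in \eqref{Bsize}, and using $y\le R^{-2}$, \eqref{Gsums} and \eqref{gammasums}, we obtain
\begin{equation}\label{Bnorm}
\|B\|^2=\xi^2\sum_{\rho\in\mathcal F/\mathbb Z}|\gamma_\rho|^2\Big(\log\frac1{rRy}+\OO(1)\Big)=\xi^2\Big(\frac\kappa G\log\frac1y-\frac32\Big)+o(1).
\end{equation}

By Parseval's identity and $\alpha(1)=1$,
\[
\|S\|^2=1-2\xi+\xi^2\sum_{(n,m)=1}\frac{\alpha(n)^2}n\exp(-4\pi ny)+o(1).
\]
As $v\to0^+$ we have, for some constant $C_m$,
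\[
\sum_{(n,m)=1}\frac{\exp(-4\pi nv)}n=-\sum_{j\mid m}\frac{\mu(j)}j\log\big(1-\exp(-4\pi jv)\big)=\kappa\log\frac1v+C_m+\OO(v).
\]
Expand $\alpha(n)^2=\sum_{d,d'\mid n}\lambda_d\lambda_{d'}$ and apply this with $v=[d,d']y$. If $y$ is small enough in terms of $X$, the result is
\[
\sum_{(n,m)=1}\frac{\alpha(n)^2}n\exp(-4\pi ny)=\Big(\kappa\log\frac1y+C_m\Big)Z(0)+\kappa Z'(0)+o(1),
\]
where $Z(t)=\sum_{d,d'}\lambda_d\lambda_{d'}[d,d']^{-1-t}$. Inserting the definition of $\lambda_d$ and summing over $d\mid u$ and $d'\mid u'$ gives
\[
Z(t)=\frac1{G^2}\sum_{u,u'\in\mathcal U}\frac1{\varphi(u)\varphi(u')}\prod_{p\mid(u,u')}\big(1+(p-2)p^{-t}\big)\prod_{\substack{p\mid uu'\\ p\nmid(u,u')}}\big(1-p^{-t}\big).
\]
Each factor of the last product vanishes at $t=0$. So only the terms $u=u'$ contribute to $Z(0)$, and $Z(0)=1/G$. For $Z'(0)$ we must also include the pairs $(u,u/p)$ and $(u/p,u)$ with $p\mid u$. Thus
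\[
Z'(0)=\frac1{G^2}\sum_{u\in\mathcal U}\frac1{\varphi(u)}\sum_{p\mid u}\Big(2-\frac{p-2}{p-1}\Big)\log p
=\frac1{G^2}\sum_{u\in\mathcal U}\frac{\log u+\OO(\LL_2)}{\varphi(u)}.
\]
By \eqref{Gsums} we conclude that
\begin{equation}\label{Snorm}
\|S\|^2=1-2\xi+\xi^2\Big(\frac\kappa G\log\frac1y+\frac12\Big)+o(1).
\end{equation}
When \eqref{Bnorm} and \eqref{Snorm} are substituted in \eqref{pyth}, the terms involving $y$ cancel exactly. This proves \eqref{Anorm}.

\subsection{The Discrete Mean Square}
Next we show that
\begin{equation}\label{Bnu}
\|B\|_\nu^2\le\xi^2\Big(\frac1\vartheta-1\Big)+o(1).
\end{equation}
Fix $q\in\mathcal Q$ and $r\le R$, and write $d=(q,r)$ and $s=r/d$. A reduced fraction $h/q\in I_{b/r}$ differs from $b/r$, because $q>R$. Hence
\[
\frac hq-\frac br=\frac k{qs},\qquad\text{where}\quad k=hs-b\,\frac qd\quad\text{and}\quad 0<|k|\le\frac XR .
\]
Both $b$ and $q/d$ are coprime to $s$. Therefore $(k,s)=1$, and $k$ determines $b$ modulo $s$. This leaves $\varphi(r)/\varphi(s)$ reduced classes $b$ modulo $r$, and then $k$ and $b$ determine $h$. By \eqref{sums},
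\[
\sideset{}{^*}\sum_{b\bmod r}\ \sum_{\substack{h/q\in I_{b/r}\\(h,q)=1}}\frac1{2|h/q-b/r|}
\le\frac{\varphi(r)}{\varphi(s)}\sum_{\substack{1\le k\le X/R\\(k,s)=1}}\frac{qs}k
\le X\varphi(r)\Big(\log\frac XR+\OO(\LL_2^3)\Big).
\]
As $|\gamma_\rho|$ depends only on $r$, \eqref{Bsize} and \eqref{gammasums} now give $\|B\|_\nu^2\le\xi^2(\kappa/G)(1-\vartheta+o(1))\LL$. By \eqref{Gsums}, this is \eqref{Bnu}.

\subsection{Conclusion}
Lemma \ref{count} with $J=I_\rho$ yields
\[
\|A\|_\nu\le(1+\delta)\|A\|\ll1,\qquad\|E\|_\nu\le(1+\delta)\|E\|\ll\delta\LL_2 .
\]
It remains to see that $A$ and $B$ are almost orthogonal with respect to $\nu$. Let $\Omega$ be the union of the intervals $|x-\rho|\le\delta/(rR)$ over $\rho\in\mathcal F$. By Lemma \ref{count}, $\nu(\Omega\cap I_\rho)\ll\delta|I_\rho|$, and so $\|A\mathbf 1_\Omega\|_\nu\ll\delta^{1/2}$. Outside $\Omega$ we have $B\ll\delta^{-1/2}E$, by \eqref{Bsize}. Hence
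\[
\int_{\mathbb R/\mathbb Z}|AB|\dd\nu\ll\|A\mathbf 1_\Omega\|_\nu\|B\|_\nu+\delta^{-1/2}\|A\|_\nu\|E\|_\nu\ll\delta^{1/2}\LL_2=o(1).
\]
Now Lemma \ref{shape}, \eqref{Anorm} and \eqref{Bnu} give
\[
\|S\|_\nu^2=\|A\|_\nu^2+\|B\|_\nu^2+o(1)\le1-2\xi+\xi^2\Big(1+\frac1\vartheta\Big)+o(1)=\frac1{1+\vartheta}+o(1).
\]
This is \eqref{goal}, so Lemma \ref{key} is proved. \qed

\section{Proof of Theorem \ref{main}: Final Details}\label{final}

We split off the small prime factors of $q$ and cut the family into progressions on which the weight is nearly constant. Fix $0<\vartheta<1-\eta_1-\eta_2$ and an integer $K\ge1$. In this section implied constants depend only on $\Psi$. The notation $o(\cdot)$ refers to $Q\to\infty$ with $\eta_1,\eta_2,\vartheta,K,\Psi$ fixed, and is uniform in $a$ and $D$.

\subsection{The Family}
Put $H=Q^{1-\eta_1}$ and
\[
\mathcal A=\{q\equiv a\bmod D:\ |q-Q|\le\min(H,Q/2)\},\qquad\text{so that}\quad|\mathcal A|\asymp H/D\ge Q^{1-\eta_1-\eta_2}.
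\]
Only $q\in\mathcal A$ contribute to \eqref{mainineq}. For these, $\Psi(q/Q)\mathcal H_{Q^{\eta_1}}(q/Q)=Q^{\eta_1}w(q)$ with
\[
w(q)=\Psi(q/Q)\big(1-|q-Q|/H\big).
\]
On $\mathcal A$ we have $0\le w\ll1$ and $w(q_1)-w(q_2)\ll|q_1-q_2|/H$. Among the $\varphi(q)$ characters modulo $q$, let $\mathfrak p(q)$ be the proportion that are primitive, and let $\mathfrak v(q)$ be the proportion that are primitive and satisfy $L(\frac12,\chi)=0$. Then \eqref{mainineq} is equivalent to
\begin{equation}\label{restated}
\sum_{q\in\mathcal A}w(q)\,q\,\mathfrak v(q)\le\big(1-c(\eta_1,\eta_2)+\varepsilon\big)\mathcal W,\qquad\text{where}\quad\mathcal W=\sum_{q\in\mathcal A}w(q)\,q\,\mathfrak p(q).
\end{equation}
The function $\mathfrak p$ is multiplicative, with $\mathfrak p(p)=1-\frac1{p-1}$ and $\mathfrak p(p^v)=1-\frac1p$ for $v\ge2$. Consequently
\begin{equation}\label{prim}
\mathfrak p(n)\ge\prod_{p\mid n}\Big(1-\frac2p\Big)\ge1-2\sigma(n),\qquad\text{where}\quad\sigma(n)=\sum_{p\mid n}\frac1p .
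\end{equation}

Write $q=mq'$, where $m$ is the product of those prime powers $p^v\,\|\,q$ for which $p^{v+1}\le K$. Then $(m,q')=1$. Moreover $m$ divides $K!$ and depends only on $q$ modulo $K!$. Since $(a,D)=1$, the set $\mathcal A$ contains at most $|\mathcal A|p^{-v}+1$ multiples of any prime power $p^v$. Therefore
\begin{equation}\label{tail}
\sum_{q\in\mathcal A}\sigma(q')\le\sum_{\substack{p^v\le2Q\\ p^{v+1}>K}}\frac1p\Big(\frac{|\mathcal A|}{p^v}+1\Big)\le\big(\varepsilon_K+o(1)\big)|\mathcal A|,\qquad
\varepsilon_K=\sum_{\substack{p,\ v\ge1\\ p^{v+1}>K}}\frac1{p^{v+1}} .
\end{equation}
Being the tail of a convergent series, $\varepsilon_K$ tends to $0$ as $K\to\infty$.

We also need the lower bound
\begin{equation}\label{mass}
\mathcal W\gg Q|\mathcal A|.
\end{equation}
As $\Psi(1)>0$ and $(a,D)=1$, there are $\gg|\mathcal A|$ odd $q\in\mathcal A$ with $w(q)\gg1$. By \eqref{tail} with $K=1$, in which case $q'=q$, at least half of them satisfy $\sigma(q)\ll1$. For odd $q$ the product in \eqref{prim} is at least $\exp(-6\sigma(q))$, and \eqref{mass} follows.

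\subsection{Application of Lemma \ref{key}}
Let $N=\lceil(2Q)^\vartheta\rceil$. Split $\mathcal A$ into its $K!$ residue classes modulo $K!D$, and cut each class into blocks of $N$ consecutive terms. At most $K!N=o(|\mathcal A|)$ elements are left over, and each block has diameter at most $K!DN=o(H)$.

On a block $\mathcal B$ the factor $m$ is constant. The cofactors $q'$ form a progression of $N\ge X^\vartheta$ integers in $[X/2,X]$, all coprime to $m$, where $X=(\max\mathcal B)/m\ge Q/(2\cdot K!)$. Every primitive character modulo $q=mq'$ is uniquely a product $\psi\chi$ of primitive characters modulo $m$ and $q'$. We apply Lemma \ref{key} to each such $\psi$; as $m\mid K!$, these belong to a fixed finite set. This gives
\[
\sum_{q\in\mathcal B}q\,\mathfrak v(q)\le m\,\mathfrak p(m)\Big(\frac1{1+\vartheta}+o(1)\Big)NX=\frac1{1+\vartheta}\sum_{q\in\mathcal B}q\,\mathfrak p(m)+o(NQ).
\]
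Since $w$ varies by $o(1)$ on $\mathcal B$, we may insert the factor $w(q)$ in the first and last sums. Also $\mathfrak p(m)-\mathfrak p(q)=\mathfrak p(m)(1-\mathfrak p(q'))\le2\sigma(q')$ by \eqref{prim}. We sum over the blocks, bound the leftover terms trivially, and use \eqref{tail} and \eqref{mass}. The outcome is
\[
\sum_{q\in\mathcal A}w(q)\,q\,\mathfrak v(q)\le\Big(\frac1{1+\vartheta}+\OO(\varepsilon_K)+o(1)\Big)\mathcal W .
\]
Finally, $1-c(\eta_1,\eta_2)=1/(2-\eta_1-\eta_2)$. Taking $\vartheta$ close to $1-\eta_1-\eta_2$, then $K$ large, and then $Q$ large, we obtain \eqref{restated}. This proves Theorem \ref{main}. \qed

\end{document}
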